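\documentclass[a4paper,12pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\title{\bf Covering a cubic graph twice by 6 perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fulkerson Conjecture asks for six perfect matchings of a bridgeless cubic graph which cover each edge exactly twice. We prove it for every cubic graph with a 5-edge-cut whose two sides are hamiltonian. More generally, let $F$ be a 2-factor of a cubic graph $G$ such that exactly five edges leave each circuit of $F$. We show that the perfect matching complementary to $F$ belongs to such a cover if and only if $G/F$ is 5-edge-colorable. The lengths and the chords of the circuits are arbitrary. The same method proves the conjecture for permutation graphs with a 5-circuit satisfying one parity condition.
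\end{abstract}

\textbf{MSC 2020:} 05C70, 05C15

\textbf{Keywords:} Fulkerson Conjecture; Berge Conjecture; cubic graph; 5-edge-cut; permutation graph

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. A {\em circuit} is a connected 2-regular graph. An edge {\em leaves} a subgraph if exactly one of its ends lies in that subgraph. For a 2-factor $F$ of a graph $G$, the graph $G/F$ is obtained by contracting each circuit of $F$ to a vertex and deleting the resulting loops. A {\em Fulkerson cover} of a cubic graph is a list of six perfect matchings in which each edge occurs exactly twice.

Two central problems on the perfect matchings of cubic graphs are the following. The first is attributed to Berge, and the second appeared in \cite{Fulkerson}.

\begin{conj}[Berge Conjecture]\label{Berge}
The edge-set of every bridgeless cubic graph is a union of five perfect matchings.
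\end{conj}

\begin{conj}[Fulkerson Conjecture]\label{Fulk}
Every bridgeless cubic graph has a Fulkerson cover.
\end{conj}

Any five members of a Fulkerson cover contain all edges. The two conjectures are equivalent by a theorem of Mazzuoccolo \cite{Mazzuoccolo}, but his proof changes the graph. For a given class of graphs, Conjecture \ref{Fulk} is therefore the stronger statement.

Sun \cite{Sun} proved Conjecture \ref{Berge} for cubic graphs with a circuit missing only one vertex, and for bridgeless cubic graphs with a 2-factor consisting of two circuits. Conjecture \ref{Fulk} is open for both classes. The first class contains the hypohamiltonian cubic graphs, for which the problem was posed by H\"aggkvist \cite{Haggkvist}. The second contains the {\em permutation graphs}, that is, the cubic graphs with a 2-factor consisting of two chordless circuits.

Fulkerson covers have been constructed for several explicit families of snarks \cite{Chen,Fouquet,Hao}, and for classes defined by the presence of a suitable circuit of length 8 or 12 \cite{C8,C12}. M\'a\v{c}ajov\'a and Mazzuoccolo \cite{MM} showed that a smallest counterexample to Conjecture \ref{Fulk} is cyclically 5-edge-connected, which makes 5-edge-cuts the next cuts to be understood. Ma, Mattiolo, Steffen and Wolf \cite{Ma} showed that the conjecture would follow if all 5-edge-connected 5-regular graphs were 5-edge-colorable. The result closest to ours is due to Fouquet and Vanherpe \cite{Fouquet}: a cubic graph $G$ has a Fulkerson cover if it has a 2-factor $F$ of chordless 5-circuits such that $G/F$ is 5-edge-colorable.

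In this paper, we show that the 5-circuits in this result may be replaced by arbitrary hamiltonian subgraphs which are left by five edges (Theorem \ref{main}). In particular, a cubic graph has a Fulkerson cover whenever it has a 2-factor consisting of two circuits joined by exactly five edges. For these graphs this strengthens the theorem of Sun from Conjecture \ref{Berge} to Conjecture \ref{Fulk}, and the cover can be chosen to contain the complement of the 2-factor. No short circuit and no condition on the chords is needed. We also obtain Fulkerson covers of the permutation graphs with a 5-circuit of one of the two possible parity types (Theorem \ref{perm}).

These results fall short of Conjecture \ref{Fulk} for all 2-factors with two circuits. We do not settle the cases in which two odd circuits are joined by three edges or by at least seven edges, nor H\"aggkvist's problem.

The proof has two steps. We first move the uncovered vertex of a maximum matching around an odd circuit, until it lies between two different alternating paths. We then color these paths with four colors by a count modulo 2. The second step is modelled on Ulyanov's proof of Sabidussi's compatibility conjecture \cite{Ulyanov}, from which we take the idea of treating the differences of consecutive colors as nonzero unknowns in $\mathbb F_2^2$ and counting solutions modulo 2. The count in \cite{Ulyanov} uses a symmetry which is absent in our setting, so we replace it by a computation with determinants.

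\section{Technical lemmas}

We write $[n]$ for $\{1,2,\dots,n\}$ and $\Gamma$ for the vector space $\mathbb F_2^2$. A matrix over $\mathbb F_2$ with $m$ columns acts on $\Gamma^m$ in the usual way.

\begin{Lemma}\label{count}
Let $A$ be an $m\times m$ matrix over $\mathbb F_2$ and let $b\in\Gamma^m$. Then there is a vector $t\in\Gamma^m$ such that $t_j\neq0$ and $(At+b)_j\in\{0,t_j\}$ for each $j\in[m]$.
\end{Lemma}

\begin{proof}
For $d\in\mathbb F_2^m$, let $D_d$ be the diagonal matrix with diagonal $d$. Let $\mathcal S$ be the set of pairs $(d,t)\in\mathbb F_2^m\times\Gamma^m$ satisfying
\[
(A+D_d)\,t=b.
\]
If $A+D_d$ is nonsingular, then exactly one $t$ satisfies this equation. Otherwise the set of solutions is empty or is a coset of a nonzero $\mathbb F_2$-subspace, and so has even size. Hence
\[
|\mathcal S|\equiv\sum_{d\in\mathbb F_2^m}\det(A+D_d)\pmod 2.
\]
The determinant is a multilinear polynomial in $d_1,\dots,d_m$, in which $d_1d_2\cdots d_m$ has coefficient 1. This monomial sums to 1 over $\mathbb F_2^m$. Every other monomial omits a variable and sums to 0. So $|\mathcal S|$ is odd.

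If $t_j=0$, then changing $d_j$ does not change $(A+D_d)t$. Thus each vector $t$ with a zero coordinate occurs in an even number of pairs of $\mathcal S$. It follows that some $(d,t)\in\mathcal S$ has $t_j\neq0$ for all $j$. For this pair we have $(At+b)_j=d_jt_j\in\{0,t_j\}$.
\end{proof}

\begin{Lemma}\label{paths}
Let $R_1,\dots,R_k$ be edge-disjoint directed paths, each with at least one edge, such that no internal vertex of one of them lies on another. Suppose that the set of all their internal vertices is partitioned into pairs. Then every assignment of colors from $\Gamma$ to the first edges of the paths extends to a coloring of all their edges such that
\begin{enumerate}[$(1)$]
\item the two edges at each internal vertex have different colors, and
\item the same two colors appear at the two vertices of each pair.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let the pairs be $\{u_j,w_j\}$ for $j\in[m]$. Given $t\in\Gamma^m$, color each path starting from its first edge, adding $t_j$ to the current color whenever the path passes through $u_j$ or $w_j$. Let $c_j$ and $c'_j$ be the colors of the edges entering $u_j$ and $w_j$. Each of them is a prescribed color plus a fixed sum of coordinates of $t$. So there are a matrix $A$ over $\mathbb F_2$ and a vector $b\in\Gamma^m$, both independent of $t$, such that $c_j+c'_j=(At+b)_j$ for each $j\in[m]$.

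Choose $t$ by Lemma \ref{count}. Then (1) holds since $t_j\neq0$. Since $c_j+c'_j\in\{0,t_j\}$, we have $\{c_j,c_j+t_j\}=\{c'_j,c'_j+t_j\}$, which is (2).
\end{proof}

A {\em $5$-pole} is a graph with five pairwise nonadjacent vertices of degree 1, called {\em leaves}, in which all other vertices have degree 3. The vertices of degree 3 are {\em inner}, and the edges at the leaves are {\em pendant}. If exactly five edges leave an induced subgraph $H$ of a cubic graph, then the {\em $5$-pole of $H$} consists of $H$ and these five edges, each of which ends in a new leaf.

A {\em Fulkerson coloring} of a cubic graph or a 5-pole assigns a 2-element subset of $[6]$ to each edge, so that the three sets at each vertex of degree 3 partition $[6]$. In a cubic graph, the edges whose sets contain a given color form a perfect matching. So Fulkerson colorings correspond to Fulkerson covers.

Let $X$ be a 5-pole and let $K$ be a perfect matching of $X$. Then $K$ contains the five pendant edges, and the edges outside $K$ form disjoint circuits covering the inner vertices. Let $x$ be an inner vertex, and let $B$ be a matching which is disjoint from $K$ and covers all inner vertices except $x$. In the subgraph with edge-set $K\cup B$, the leaves and $x$ have degree 1 and all other vertices have degree 2. So exactly three of its components are paths. One of them joins $x$ to a leaf. Each of the other two joins two leaves, and we call these two the {\em main paths} of $K\cup B$.

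The next lemma is the key to our main results.

\begin{Lemma}\label{pole}
Let $X$, $K$, $x$ and $B$ be as above, and let $C$ be the circuit of $X-K$ containing $x$. Suppose that both main paths of $K\cup B$ meet $C$. Then $X$ has a Fulkerson coloring such that
\begin{enumerate}[$(1)$]
\item the color $6$ appears exactly on the edges of $K$, and
\item the pendant edges receive the sets $\{1,6\},\{2,6\},\dots,\{5,6\}$, in any prescribed order.
\end{enumerate}
\end{Lemma}

\begin{proof}
The existence of $B$ shows that $C$ is odd and that all other circuits of $X-K$ are even. Write $C=v_0v_1\cdots v_{n-1}v_0$, where $v_0=x$ and indices are taken modulo $n$. Let $B_i$ be obtained from $B$ by replacing $B\cap E(C)$ by the perfect matching of $C-v_i$. Then $B_0=B$ and
\begin{equation}\label{step}
B_{i+2}=\bigl(B_i\setminus\{v_{i+1}v_{i+2}\}\bigr)\cup\{v_iv_{i+1}\}.
\end{equation}
Let $Q_i$ be the path of $K\cup B_i$ which joins $v_i$ to a leaf.

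Call $i$ {\em admissible} if both main paths of $K\cup B_i$ meet $C$. For an admissible $i$, walk along $C$ from $v_i$ in each of the two directions until a vertex of a main path is first reached. Let $p_i$ be the vertex reached in the direction of increasing indices, and let $q_i$ be the vertex reached in the other direction.

\vskip 2mm
\noindent\textbf{Claim 1.} \emph{There is an admissible $i$ such that $p_i$ and $q_i$ lie on different main paths of $K\cup B_i$.}
\vskip 2mm

Suppose not. Then for each admissible $i$, exactly one main path of $K\cup B_i$ contains neither $p_i$ nor $q_i$. Denote it by $T_i$. We show that if $i$ is admissible, then $i+2$ is admissible and $T_{i+2}=T_i$.

Assume first that the edge $v_{i+1}v_{i+2}$ of $B_i$ lies on no main path. Then none of $v_i$, $v_{i+1}$ and $v_{i+2}$ lies on a main path of $K\cup B_i$. By \eqref{step}, $K\cup B_{i+2}$ has the same main paths as $K\cup B_i$. So $i+2$ is admissible, $p_{i+2}=p_i$ and $q_{i+2}=q_i$. Hence $T_{i+2}=T_i$.

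Assume next that $v_{i+1}v_{i+2}$ lies on a main path $P$. Then $p_i=v_{i+1}$, so $P\neq T_i$. The path $T_i$ avoids $v_i$, $v_{i+1}$ and $v_{i+2}$, and so it is a main path of $K\cup B_{i+2}$. By \eqref{step}, the other main path of $K\cup B_{i+2}$ consists of $Q_i$, the edge $v_iv_{i+1}$, and the component of $P-v_{i+1}v_{i+2}$ containing $v_{i+1}$. Thus $i+2$ is admissible, and $q_{i+2}=v_{i+1}$ lies on this other path. Again $T_{i+2}=T_i$.

Since 0 is admissible and $n$ is odd, every $i$ is admissible and $T_i=T_0$. Choose $i$ such that $v_i$ lies on $T_0$. Then $v_i$ lies on both $T_i$ and $Q_i$, which are different components of $K\cup B_i$. This contradiction proves Claim 1.

\vskip 2mm

Fix $i$ as in Claim 1. Let $P$ and $P'$ be the main paths of $K\cup B_i$ containing $p_i$ and $q_i$, respectively, and let $U$ be the set of inner vertices of $P\cup P'$. Delete from the circuits of $X-K$ all edges of $B_i$ which lie on $P\cup P'$. Each vertex of $U$ loses exactly one edge, and no other vertex loses an edge. What remains consists of even circuits disjoint from $U$, and of paths whose ends lie in $U$ and whose internal vertices do not. We call these paths {\em arcs}. Each vertex of $U$ is an end of exactly one arc.

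One arc contains $v_i$ and has ends $p_i$ and $q_i$. Call it {\em special}. In every arc, the internal vertices other than $v_i$ are matched among themselves by $B_i$. Hence the special arc has even length, and every other arc has odd length.

Split $P$ at $p_i$ and $P'$ at $q_i$, and direct the four resulting paths towards the leaves. Their internal vertices form the set $U\setminus\{p_i,q_i\}$, which is partitioned into the pairs of ends of the nonspecial arcs. Identify the four elements of $\Gamma$ with the colors in $[4]$. By Lemma \ref{paths}, there is a coloring $\chi:E(P)\cup E(P')\to[4]$ with the following properties, where $\chi(u)$ denotes the set of colors at a vertex $u\in U$:
\begin{enumerate}[(a)]
\item $\chi(p_i)=\{1,2\}$ and $\chi(q_i)=\{3,4\}$;
\item $|\chi(u)|=2$ for each $u\in U$;
\item $\chi(u)=\chi(w)$ whenever $u$ and $w$ are the ends of a nonspecial arc.
\end{enumerate}

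\noindent\textbf{Claim 2.} \emph{The four pendant edges of $P\cup P'$ have four different colors.}
\vskip 2mm

Let $c\in[4]$. By (a) and (c), the number of vertices $u\in U$ with $c\in\chi(u)$ is odd. By (b), this number equals the number of pendant edges of color $c$ plus twice the number of other edges of color $c$. So each of the four colors appears on a pendant edge. Claim 2 is proved.

\vskip 2mm

Now we assign a set $\varphi(e)$ to each edge $e$ of $X$. Put
\[
\varphi(e)=
\begin{cases}
\{\chi(e),6\} & \text{if $e\in K$ and $e$ lies on $P\cup P'$},\\
\{\chi(e),5\} & \text{if $e\in B_i$ and $e$ lies on $P\cup P'$},\\
\{5,6\} & \text{if $e\in K$ and $e$ does not lie on $P\cup P'$}.
\end{cases}
\]
The remaining edges lie on the arcs and on the even circuits disjoint from $U$. Along each of these circuits, assign $\{1,2\}$ and $\{3,4\}$ alternately. Along an arc from $u$ to $w$, assign $[4]\setminus\chi(u)$ and $\chi(u)$ alternately, beginning with $[4]\setminus\chi(u)$. The last edge of the arc then receives $[4]\setminus\chi(w)$. This follows from (c) for a nonspecial arc, which has odd length, and from (a) for the special arc, which has even length.

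At a vertex $u\in U$, the two edges of $P\cup P'$ carry the four colors of $\chi(u)\cup\{5,6\}$, and the third edge carries $[4]\setminus\chi(u)$. At any other inner vertex, the edge of $K$ carries $\{5,6\}$, and the other two edges carry complementary subsets of $[4]$. So $\varphi$ is a Fulkerson coloring, and it satisfies (1).

By Claim 2, the pendant edges of $P\cup P'$ receive $\{1,6\},\dots,\{4,6\}$. The fifth pendant edge receives $\{5,6\}$. A permutation of the colors in $[5]$ now gives (2).
\end{proof}

\section{Main results}

In this section, we combine the colorings given by Lemma \ref{pole} along 5-edge-cuts.

\begin{thm}\label{main}
Let $G$ be a cubic graph with a $2$-factor $F$ such that exactly five edges leave each circuit of $F$, and set $M:=E(G)\setminus E(F)$. Then $G$ has a Fulkerson cover containing $M$ if and only if $G/F$ is $5$-edge-colorable.

More precisely, for every proper $5$-edge-coloring $\psi:E(G/F)\to[5]$, there is a Fulkerson cover $M_1,\dots,M_5,M$ of $G$ such that $M_j\cap E(G/F)=\psi^{-1}(j)$ for each $j\in[5]$.
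\end{thm}

\begin{proof}
Let $C$ be a circuit of $F$. Five vertices of $C$ are incident with edges leaving $C$, and the others are matched by chords. So $C$ is odd.

Suppose that $M_1,\dots,M_5,M$ is a Fulkerson cover of $G$. Each edge of $G/F$ lies in $M$, and hence in exactly one $M_j$. Give it the color $j$. Since each circuit $C$ of $F$ is odd, each $M_j$ contains an edge leaving $C$. So the five edges leaving $C$ have five different colors, and $G/F$ is 5-edge-colorable.

Conversely, let $\psi$ be a proper 5-edge-coloring of $G/F$. For a circuit $C$ of $F$, let $X_C$ be the 5-pole of the subgraph induced by $V(C)$. Let $K$ consist of the chords of $C$ and the five pendant edges. Choose $x\in V(C)$, and let $B$ be the perfect matching of the path $C-x$. All inner vertices of $X_C$ lie on $C$, so both main paths of $K\cup B$ meet $C$. By Lemma \ref{pole}, $X_C$ has a Fulkerson coloring in which the color 6 appears exactly on $K$, and each pendant edge $e$ receives $\{\psi(e),6\}$.

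These colorings agree on the edges joining different circuits of $F$. Together they form a Fulkerson coloring of $G$, whose color classes are the required perfect matchings.
\end{proof}

\begin{cor}\label{two}
Let $G$ be a cubic graph with a $2$-factor $F$ consisting of two circuits which are joined by exactly five edges. Then $G$ has a Fulkerson cover containing $E(G)\setminus E(F)$. In particular, a cubic graph has a Fulkerson cover if it has a $5$-edge-cut whose two sides induce hamiltonian graphs.
\end{cor}

\begin{proof}
The graph $G/F$ consists of five parallel edges, so it is 5-edge-colorable.
\end{proof}

The first assertion of Corollary \ref{two} fails when five is replaced by three. Indeed, each member of a Fulkerson cover contains exactly one edge of each 3-edge-cut.

Taking one side of the cut to be a 5-circuit gives the following counterpart, for Fulkerson covers, of Sun's theorem on circuits missing one vertex.

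\begin{cor}
If a cubic graph $G$ has a chordless $5$-circuit $D$ such that $G-V(D)$ is hamiltonian, then $G$ has a Fulkerson cover.
\end{cor}

Theorem \ref{main} also applies to 2-factors with arbitrarily many odd circuits. A bipartite 5-regular graph is 5-edge-colorable by K\H{o}nig's theorem. A planar 5-regular graph is 5-edge-colorable if at least five edges leave each vertex set of odd size. The latter result is due to Guenin \cite{Guenin}; see \cite{planar} for all degrees.

\begin{cor}
Let $G$ be a bridgeless cubic graph with a $2$-factor $F$ such that exactly five edges leave each circuit of $F$. If $G/F$ is bipartite, or if $G/F$ is planar and has no $3$-edge-cut, then $G$ has a Fulkerson cover.
\end{cor}

\begin{proof}
The graph $G/F$ is 5-regular and bridgeless. The number of edges leaving a vertex set of odd size in $G/F$ is odd, so it is at least five when there is no 3-edge-cut. Hence $G/F$ is 5-edge-colorable in both cases, and Theorem \ref{main} applies.
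\end{proof}

Here $G$ itself need not be planar, since the chords of the circuits are arbitrary.

Finally we consider a permutation graph with chordless circuits $C_1$ and $C_2$. If their common length $n$ is even, or if $n=3$, then the graph is 3-edge-colorable, and two copies of each color class form a Fulkerson cover. So let $n\geq5$ be odd. A 5-circuit meeting both $C_1$ and $C_2$ uses exactly two edges between them. Up to exchanging $C_1$ and $C_2$, it has the form $a_0a_1b_1bb_0a_0$, where $a_0a_1$ is an edge of $C_1$ and $b_0bb_1$ is a path in $C_2$. Let $a$ be the neighbor of $b$ on $C_1$. The path $C_1-a_0a_1$ has even length, so $a$ divides it into two paths whose lengths have the same parity. We say that the 5-circuit has {\em even type} if these lengths are even.

\begin{thm}\label{perm}
Every permutation graph with a $5$-circuit of even type has a Fulkerson cover.
\end{thm}

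\begin{proof}
Let $G$ be the graph and let $D$ be the 5-circuit, with the notation above. Since $n\geq5$, the circuit $D$ is chordless. Let $X$ be the 5-pole of $G-V(D)$.

Let $L_0$ and $L_1$ be the subpaths of $C_1-a_0a_1$ from $a$ to $a_0$ and from $a$ to $a_1$. The inner vertices of $X$ are partitioned by the three paths
\[
Q:=L_0-\{a,a_0\},\qquad P:=L_1-a_1,\qquad P':=C_2-\{b_0,b,b_1\}.
\]
The path $Q$ has an odd number of vertices, while each of $P$ and $P'$ has a positive even number of vertices. Let $x$ be the neighbor of $a$ on $L_0$.

There is a pendant edge at each end of $P$ and of $P'$, and the fifth pendant edge is at the neighbor of $a_0$ on $L_0$. Extend the three paths by these edges. Put the edges of each extended path alternately into $K$ and $B$, beginning with a pendant edge in $K$. By the parities above, $K$ is a perfect matching of $X$, and $B$ covers all inner vertices except $x$. The main paths of $K\cup B$ are the extensions of $P$ and $P'$.

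The two edges at $x$ outside $K$ are $xa$ and the edge from $x$ to $C_2$. The first ends on $P$. The second ends on $P'$, because $x\notin\{a_0,a,a_1\}$. So the circuit of $X-K$ containing $x$ meets both main paths. By Lemma \ref{pole}, $X$ has a Fulkerson coloring in which the pendant edges receive $\{1,6\},\dots,\{5,6\}$.

As in the proof of Theorem \ref{main}, the 5-pole of $D$ has a Fulkerson coloring with the same sets on the corresponding pendant edges. The two colorings together give a Fulkerson cover of $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chen} F. Chen, G. Fan, Fulkerson-covers of hypohamiltonian graphs, Discrete Appl. Math. 186 (2015) 66--73.

\bibitem{Fouquet} J.-L. Fouquet, J.-M. Vanherpe, On Fulkerson conjecture, Discuss. Math. Graph Theory 31 (2011) 253--272.

\bibitem{Fulkerson} D.R. Fulkerson, Blocking and anti-blocking pairs of polyhedra, Math. Programming 1 (1971) 168--194.

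\bibitem{Guenin} B. Guenin, Packing $T$-joins and edge-colouring in planar graphs, manuscript.

\bibitem{Haggkvist} R. H\"aggkvist, Problem 443: Special case of the Fulkerson Conjecture, in: Research problems from the 5th Slovenian Conference (Bled, 2003), Discrete Math. 307 (2007) 650--658.

\bibitem{Hao} R. Hao, J. Niu, X. Wang, C.-Q. Zhang, T. Zhang, A note on Berge--Fulkerson coloring, Discrete Math. 309 (2009) 4235--4240.

\bibitem{C8} R. Hao, C.-Q. Zhang, T. Zheng, Berge--Fulkerson coloring for $C_{(8)}$-linked graphs, J. Graph Theory 88 (2018) 46--60.

\bibitem{C12} S. Liu, R. Hao, C.-Q. Zhang, Z. Zhang, Berge--Fulkerson coloring for $C_{(12)}$-linked permutation graphs, J. Graph Theory 98 (2021) 662--675.

\bibitem{Ma} Y. Ma, D. Mattiolo, E. Steffen, I.H. Wolf, Pairwise disjoint perfect matchings in $r$-edge-connected $r$-regular graphs, arXiv:2206.10975.

\bibitem{MM} E. M\'a\v{c}ajov\'a, G. Mazzuoccolo, Reduction of the Berge--Fulkerson conjecture to cyclically 5-edge-connected snarks, Proc. Amer. Math. Soc. 148 (2020) 4643--4652.

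\bibitem{Mazzuoccolo} G. Mazzuoccolo, The equivalence of two conjectures of Berge and Fulkerson, J. Graph Theory 68 (2011) 125--128.

\bibitem{planar} Seymour's edge-coloring conjecture for planar $r$-graphs, preprint, arXiv:2612.43924.

\bibitem{Sun} W. Sun, Covering a cubic graph by 5 perfect matchings, arXiv:1601.03248.

\bibitem{Ulyanov} N. Ulyanov, Graph Puzzles III.1: A proof of Sabidussi's compatibility conjecture, arXiv:2607.13225.

\end{thebibliography}

\end{document}
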